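\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}
{\large A short proof of Peligrad's theorem on additive functionals\\ of Markov chains}

\bigskip

Claude. Autonomous unpublished manuscript

\bigskip

Abstract
\end{center}

Peligrad showed that two projective conditions, one on the past and one on the
future, make the variance of an additive functional of a stationary Markov chain
asymptotically linear. For totally ergodic chains she also obtained a central
limit theorem with random centering. We give a short, self-contained proof of
this theorem, which uses no dyadic decomposition and no martingale limit
theorem. The proof also shows that ergodicity can replace total ergodicity.

\section{Introduction}

Let $(\xi_n)_{n\in\mathbb{Z}}$ be a stationary Markov chain with measurable
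state space $(S,\mathcal{A})$, transition kernel $Q$ and marginal law $\pi$. Only
the law of the chain matters here, so we realize it on $S^{\mathbb{Z}}$ and write
$T$ for the shift. Put $\mathcal{F}_n=\sigma(\xi_k,k\leq n)$ and
$\mathcal{F}^n=\sigma(\xi_k,k\geq n)$. The Markov property says that these two
$\sigma$-fields are conditionally independent given $\xi_n$. The operator $Q$ is
called ergodic if every bounded solution of $Qh=h$ is $\pi$-a.e.\ constant. The
chain is ergodic if $Q$ is, and totally ergodic if $Q^m$ is ergodic for every
$m\geq1$. Fix a real function $f\in\mathbb{L}^2(\pi)$ with $\int f\,d\pi=0$ and set
\[
S_n=f(\xi_1)+\dots+f(\xi_n),\qquad S_0=0.
\]
We write $\|\cdot\|$ for the $\mathbb{L}^2$ norm and $\Rightarrow$ for convergence
in distribution.

For ergodic chains, Maxwell and Woodroofe (2000) proved the CLT for
$S_n/\sqrt n$ when $\sum_n n^{-3/2}\|E(S_n|\xi_0)\|<\infty$. If $Q$ is a normal
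operator, a theorem of Gordin and Lifshitz (see Borodin and Ibragimov (1995),
Section IV.7) gives the CLT under a spectral condition equivalent to
\begin{equation}
\sum_{n\geq1}\frac{\|E(S_n|\xi_0)\|^2}{n^2}<\infty. \label{past}
\end{equation}
For general chains, (\ref{past}) does not even make $S_n/\sqrt n$ stochastically
bounded; see Peligrad and Utev (2005) and the recent discussion in Dedecker and
Merlev\`ede (2025). Peligrad (2020b) added the time-reversed condition
\begin{equation}
\sum_{n\geq1}\frac{\|E(S_n|\xi_n)\|^2}{n^2}<\infty \label{future}
\end{equation}
and obtained Theorem \ref{main} below.

Her proof, the only one we know of, has two parts. The variance is treated by the
dyadic method of Peligrad and Utev (2005). Two lemmas on subadditive sequences
transfer (\ref{past}) and (\ref{future}) to the powers of $2$, a recurrence gives
the limit along these powers, and a binary expansion with an estimate of the
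cross terms handles general $n$. The rest is deduced from the main theorem of
Peligrad (2020a). That theorem is proved by applying the martingale CLT to
centered blocks along a subsequence of block lengths. The convergence of the
centered variances is then recovered from the CLT through Skorohod's
representation and Fatou's lemma.

We keep the covariance bound (\ref{cut}) from Peligrad (2020b), and the centered
blocks from Peligrad (2020a), where an asymptotic form of the identity
(\ref{pyth}) also appears. There are three simplifications.

First, we sum the covariance bound over all the ways of cutting an interval in
two. The series in (\ref{past}) and (\ref{future}) then appear directly, and one
telescoping sum replaces the whole dyadic argument, including its two lemmas. The
computation is the one used to solve the Quicksort recurrence (see Hwang and
Neininger (2002)). It is also related to the theorem of de Bruijn and Erd\H{o}s
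(1952) on nearly subadditive sequences, which we do not use.

Second, a single measurability observation gives (\ref{pyth}) exactly, for every
$n$. Since its left side is nonnegative, the centered variances converge as in
Fekete's lemma, before any CLT is proved.

Third, because each block is centered given both its past and its future, the
replacement method of Lindeberg (1922) works as it does for independent
variables. The martingale CLT is therefore not needed.

Section 2 states the results and Section 3 proves them. Section 4 records a
standard form of the Markov property.

\section{Results}

The following is the main result of Peligrad (2020b), numbered Theorem 5 in the
arXiv version.

\begin{theorem}
\label{main}Peligrad (2020b). Suppose that (\ref{past}) and (\ref{future}) are
satisfied.\newline
(a) There is a finite $\sigma^2$ such that
\[
\frac{E(S_n^2)}{n}\rightarrow\sigma^2.
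\]
Suppose in addition that the chain is totally ergodic.\newline
(b) There is a finite $\eta^2$ such that
\[
\frac1n\|E(S_n|\xi_0,\xi_n)\|^2\rightarrow\eta^2.
\]
(c) With these constants,
\[
\frac{S_n-E(S_n|\xi_0,\xi_n)}{\sqrt n}\Rightarrow N(0,\sigma^2-\eta^2).
\]
\end{theorem}

As usual, $N(0,0)$ is the point mass at $0$. The proof gives a little more.

\begin{remark}
\label{erg}Under (\ref{past}) and (\ref{future}), point (b) holds without any
ergodicity assumption, and point (c) holds for every ergodic chain.
\end{remark}

We do not address Peligrad's question of whether a CLT holds without the random
centering.

\section{Proofs}

Besides Kronecker's lemma and L\'evy's continuity theorem, we use two textbook
facts. The first is the ergodic theorem: if $U$ preserves a probability measure
and $Y$ is integrable, then $k^{-1}\sum_{j=0}^{k-1}Y\circ U^j$ converges in
$\mathbb{L}^1$ to a $U$-invariant limit, which equals $E(Y)$ when $U$ is ergodic.
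The second is that the shift of a stationary Markov chain is ergodic when its
transition operator is ergodic (Rosenblatt (1971), Corollary 5, p.~97).

\bigskip

\textbf{Proof of point (a) of Theorem \ref{main}}

\bigskip

Let $v_n=E(S_n^2)$ and $c_n=\|E(S_n|\xi_0)\|^2+\|E(S_n|\xi_n)\|^2$, so that
$\sum_n c_n/n^2<\infty$. For $k,l\geq1$, the variables $S_k$ and $S_{k+l}-S_k$
are conditionally independent given $\xi_k$. Hence, by stationarity,
\begin{align}
|v_{k+l}-v_k-v_l|&=2\,\big|E[E(S_k|\xi_k)\,E(S_{k+l}-S_k|\xi_k)]\big|\nonumber\\
&\leq\|E(S_k|\xi_k)\|^2+\|E(S_l|\xi_0)\|^2. \label{cut}
\end{align}
Sum this over the $n$ pairs with $k+l=n+1$ and divide by $n(n+1)$. We get
\begin{equation}
\Big|\frac{v_{n+1}}{n+1}-u_n\Big|\leq\frac{c_1+\dots+c_n}{n(n+1)},
\quad\text{where}\quad u_n=\frac{2(v_1+\dots+v_n)}{n(n+1)}. \label{avg}
\end{equation}
The bound in (\ref{avg}) tends to $0$ by Kronecker's lemma, so it suffices to
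show that $(u_n)$ converges. By the definition of $u_n$,
\[
u_{n+1}-u_n=\frac{2}{n+2}\Big(\frac{v_{n+1}}{n+1}-u_n\Big).
\]
Using (\ref{avg}) once more,
\[
\sum_{n\geq1}|u_{n+1}-u_n|\leq\sum_{k\geq1}c_k\sum_{n\geq k}\frac{2}{n(n+1)(n+2)}
=\sum_{k\geq1}\frac{c_k}{k(k+1)}<\infty.\quad\square
\]

\bigskip

\textbf{Proof of point (b) of Theorem \ref{main}}

\bigskip

Put
\[
R_n=S_n-E(S_n|\xi_0,\xi_n),\qquad r_n=E(R_n^2),\qquad
\theta^2=\sup_{n\geq1}\frac{r_n}{n}.
\]
Since $r_n\leq v_n$, point (a) shows that $\theta^2$ is finite.

Fix $m\geq1$. For $n\geq m$, place in $[0,n]$ the $k=\lfloor n/m\rfloor$ blocks
$[p_j,p_j+m]$, where $p_j=jm$ and $0\leq j<k$. Define
\[
D_j=R_m\circ T^{p_j},\qquad M_n=\sum_{j<k}D_j,\qquad
\mathcal{G}_j=\mathcal{F}_{p_j}\vee\mathcal{F}^{p_j+m}.
\]
Thus $D_j$ is $S_{p_j+m}-S_{p_j}$ minus its conditional expectation given
$(\xi_{p_j},\xi_{p_j+m})$. By the Markov property (Lemma \ref{markov}),
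$E(D_j|\mathcal{G}_j)=0$.

Every $D_l$ with $l\neq j$ is $\mathcal{G}_j$-measurable. So is $R_n-D_j$, because
the summands inside the $j$-th block cancel and the two centerings depend only on
$\xi_0,\xi_{p_j},\xi_{p_j+m},\xi_n$. It follows that
$D_0,\dots,D_{k-1},R_n-M_n$ are pairwise orthogonal. Their sum is $R_n$, so
\begin{equation}
\|R_n-M_n\|^2=r_n-kr_m. \label{pyth}
\end{equation}
In particular $r_n\geq kr_m$. Therefore $\liminf_n r_n/n\geq r_m/m$ for every
$m$, which means that
\begin{equation}
r_n/n\rightarrow\theta^2. \label{theta}
\end{equation}
As $\|E(S_n|\xi_0,\xi_n)\|^2=v_n-r_n$, point (b) holds with
$\eta^2=\sigma^2-\theta^2$. $\ \square$

\bigskip

\textbf{Proof of point (c) of Theorem \ref{main}}

\bigskip

We keep $m$ and the blocks as above, and set $W=E(R_m^2|\xi_0,\xi_m)$ and
$W_j=W\circ T^{p_j}$.

\bigskip

\textbf{1. Replacing the blocks}

\bigskip

For real $s$, let
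\[
\delta(s)=E\big|E(e^{isR_m}|\xi_0,\xi_m)-e^{-s^2W/2}\big|.
\]
Compare both terms with
$E(1+isR_m-s^2R_m^2/2\,|\,\xi_0,\xi_m)=1-s^2W/2$. Taylor's formula and dominated
convergence give
\[
\delta(s)\leq E\min(s^2R_m^2,|sR_m|^3)+E\min(s^2W,s^4W^2)=o(s^2)
\quad\text{as }s\rightarrow0.
\]
In the product $e^{isM_n}=\prod_{j<k}e^{isD_j}$, replace the factors $e^{isD_j}$
by $e^{-s^2W_j/2}$, one at a time. When the $j$-th factor is replaced, all the
others are $\mathcal{G}_j$-measurable and have modulus at most $1$. Conditioning
on $\mathcal{G}_j$ and using Lemma \ref{markov} and stationarity, we see that the
expectation of the product changes by at most $\delta(s)$. Taking $s=t/\sqrt n$
with $t$ fixed, we obtain, as $n\rightarrow\infty$,
\begin{equation}
\Big|Ee^{itM_n/\sqrt n}-E\exp\Big(-\frac{t^2}{2n}\sum_{j<k}W_j\Big)\Big|
\leq n\,\delta(t/\sqrt n)\rightarrow0. \label{swap}
\end{equation}

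\bigskip

\textbf{2. Passing to the limit}

\bigskip

The chain $(\xi_{jm})_{j\in\mathbb{Z}}$ has the ergodic transition operator
$Q^m$, and $W_j$ is a fixed function of $(\xi_{jm},\xi_{(j+1)m})$ with mean
$r_m$. By the ergodic theorem,
\begin{equation}
\frac1k\sum_{j<k}W_j\rightarrow r_m\quad\text{in }\mathbb{L}^1. \label{lln}
\end{equation}
Since $k/n\rightarrow1/m$ and $W_j\geq0$, relation (\ref{swap}) now gives
$Ee^{itM_n/\sqrt n}\rightarrow e^{-t^2r_m/(2m)}$. By (\ref{pyth}), (\ref{theta})
and the inequality $|e^{ix}-e^{iy}|\leq|x-y|$, we deduce that
\[
\limsup_{n\rightarrow\infty}\big|Ee^{itR_n/\sqrt n}-e^{-t^2r_m/(2m)}\big|
\leq|t|\,(\theta^2-r_m/m)^{1/2}.
\]
Let $m\rightarrow\infty$ and use (\ref{theta}) again. We find that
$Ee^{itR_n/\sqrt n}\rightarrow e^{-t^2\theta^2/2}$ for every $t$. This is point
(c), because $\theta^2=\sigma^2-\eta^2$. $\ \square$

\bigskip

\textbf{Proof of Remark \ref{erg}}

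\bigskip

Total ergodicity was used only for (\ref{lln}), so the claim about (b) is already
proved. Everywhere else we needed only that the $k$ blocks lie in $[0,n]$, that
they meet at most at endpoints, and that $k/n\rightarrow1/m$. It is thus enough
to choose such blocks for which (\ref{lln}) holds whenever $T$ is ergodic.

For large $n$, let $h=\lfloor n/m^2\rfloor-1$. Take $m$ runs of $h$ consecutive
blocks, with a gap of length $1$ between runs. Then $k=mh$, the left endpoints
$p_j$ are the numbers
\[
a(hm+1)+bm,\qquad0\leq a<m,\quad0\leq b<h,
\]
and the last block ends at $hm^2+m-1\leq n$. By the ergodic theorem for $T^m$,
the averages $A_h=h^{-1}\sum_{b<h}W\circ T^{bm}$ converge in $\mathbb{L}^1$ to a
$T^m$-invariant variable $A$ with mean $r_m$. Since
$A\circ T^{a(hm+1)}=A\circ T^a$, we get
\[
\frac1k\sum_{j<k}W_j=\frac1m\sum_{a<m}A_h\circ T^{a(hm+1)}
\rightarrow\frac1m\sum_{a<m}A\circ T^a\quad\text{in }\mathbb{L}^1.
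\]
The limit is $T$-invariant, so it equals its mean $r_m$. $\ \square$

\section{Auxiliary result}

The following two-sided form of the Markov property is well known. We include
its proof for completeness.

\begin{lemma}
\label{markov}Let $p<q$ and let $Y$ be an integrable, real or complex, function
of $(\xi_p,\dots,\xi_q)$. Then
$E(Y|\mathcal{F}_p\vee\mathcal{F}^q)=E(Y|\xi_p,\xi_q)$.
\end{lemma}

Proof. Let $Z=Y-E(Y|\xi_p,\xi_q)$, $B\in\mathcal{F}_p$ and $C\in\mathcal{F}^q$.
The Markov property, applied at time $q$ and then at time $p$, gives
\[
E(\mathbf{1}_BZ\mathbf{1}_C)=E[\mathbf{1}_BZ\,\mathbb{P}(C|\xi_q)]
=E[\mathbb{P}(B|\xi_p)\,Z\,\mathbb{P}(C|\xi_q)]=0.
\]
The sets $B\cap C$ form a $\pi$-system that generates
$\mathcal{F}_p\vee\mathcal{F}^q$ and contains the whole space. Hence
$E(Z|\mathcal{F}_p\vee\mathcal{F}^q)=0$. $\ \square$

\end{document}
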